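\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\heat}{(\partial_t-\tfrac12\Delta)}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

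\title{Everywhere-blowup of parabolic SPDEs\\ with an arbitrary Lipschitz noise coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the equation
\[
 \partial_t u=\tfrac12\Delta u+b(u)+\sigma(u)\dot W\qquad\text{on }(0,\infty)\times\R^d,
\]
driven by space-time white noise when $d=1$, or by a spatially correlated noise in any dimension. The drift $b$ is positive, nondecreasing, and satisfies the Osgood condition. Foondun, Khoshnevisan and Nualart showed that, on the line, the solution blows up everywhere and instantaneously if $0<\inf\sigma\le\sup\sigma<\infty$. We prove that, for an arbitrary Lipschitz $\sigma$, this conclusion holds for all bounded initial functions if and only if the zero set of $\sigma$ has Lebesgue measure zero. Whatever the zero set, the solution that starts from a constant $\rho$ is bounded above before the nonrandom time
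\[
 \int_\rho^\infty\frac{\mathbf 1_{\{\sigma(y)=0\}}}{b(y)}\,\d y,
\]
and is infinite everywhere after it. We also find the blowup time for periodic and other recurrent initial functions. When $\sigma$ vanishes on no interval, we find the optimal bounds on that time for every bounded, uniformly continuous initial function. The proofs combine Girsanov's theorem with ignition fronts for reaction-diffusion equations.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic heat equation
\begin{equation}\label{SHE}
\left[\begin{aligned}
 &\partial_t u(t,x)=\tfrac12\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x)&&\text{for }t>0,\ x\in\R^d,\\
 &u(0,x)=u_0(x)&&\text{for }x\in\R^d.
\end{aligned}\right.
\end{equation}
Here $u_0$ is a nonrandom bounded Borel function, and $\dot W$ is a centered Gaussian noise with
\[
 \mathrm{Cov}[\dot W(t,x),\dot W(s,y)]=\delta_0(t-s)\Gamma(x-y).
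\]
Three hypotheses are in force in all that follows.

\begin{assumption}\label{A:noise}
$\Gamma$ is a nonnegative tempered measure. Its Fourier transform is a function $\hat\Gamma$ that is positive a.e.\ and satisfies $\int_{\R^d}(1+|\xi|^2)^{a-1}\hat\Gamma(\xi)\,\d\xi<\infty$ for some $a\in(0,1)$.
\end{assumption}

\begin{assumption}
$\sigma:\R\to\R$ is Lipschitz continuous.
\end{assumption}

\begin{assumption}
$b:\R\to[0,\infty)$ is nondecreasing and locally Lipschitz, and satisfies the Osgood condition
\begin{equation}\label{Osgood}
 \int_c^\infty\frac{\d y}{b(y)}<\infty\qquad\text{for some }c\in\R.
\end{equation}
\end{assumption}

The basic example is space-time white noise, where $d=1$ and $\Gamma=\delta_0$. Assumption \ref{A:noise} also covers the kernels $\e^{-|x|}$, $\e^{-|x|^2}$ and $|x|^{-\kappa}$, $0<\kappa<2\wedge d$, in every dimension.

For Lipschitz $b$, equation \eqref{SHE} has a unique mild solution; see Walsh \cite{Walsh} and Dalang \cite{Dalang}. For our $b$ we follow \cite{FKN} and let $u$ be the \emph{minimal solution}, the increasing limit of the solutions that correspond to Lipschitz drifts below $b$. Its values lie in $(-\infty,\infty]$. The construction is recalled in \S\ref{S:min}.

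\begin{definition}
The \emph{first blowup time} and the \emph{everywhere-blowup time} of $u$ are
\[
 \tau_0=\sup\Big\{t\ge0:\sup_{[0,t]\times\R^d}u<\infty\Big\},\qquad
 \tau=\inf\big\{t\ge0: u\equiv\infty\text{ on }(t,\infty)\times\R^d\big\}.
\]
The solution \emph{blows up everywhere and instantaneously} if $\tau=0$ a.s.
\end{definition}

For additive white noise, Fern\'andez Bonder and Groisman \cite{FBG} proved that \eqref{Osgood} forces blowup on an interval, and Foondun and Nualart \cite{FN} did so on the line. Foondun, Khoshnevisan and Nualart \cite{FKN} proved that $\tau=0$ a.s.\ for white noise on the line, provided that $b>0$ and
\begin{equation}\label{FKN}
 0<\inf\sigma\le\sup\sigma<\infty.
\end{equation}
They left open the problem of finding sharp results without \eqref{FKN}, and singled out the case $\sigma(z)=z$.

The closest later work is that of Joseph and Ovhal \cite{JO}, also for white noise on the line. They take $u_0\equiv1$ and a Lipschitz $\sigma$ that vanishes at $0$ and is bounded away from zero on $[\mu,\infty)$ for each $\mu>0$. Under a further condition on $b$, they show that the solution instantly explodes \emph{somewhere}. They obtain everywhere-blowup when $\sigma(z)=z$ and $b(z)=z\log^{1+\theta}(1+z)$ with $\theta>3$, and for comparable drifts. For global existence, and for explosion with positive probability, see also \cite{CFHS,SZ}.

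Our aim is to determine what happens for every Lipschitz $\sigma$. The answer depends on $\sigma$ only through its zero set
\[
 Z=\{z\in\R:\sigma(z)=0\}.
\]
If $\sigma$ and $b$ have no common zero in $[y,\infty)$, which is automatic when $b>0$, define
\[
 \T(y)=\int_{Z\cap[y,\infty)}\frac{\d z}{b(z)}.
\]
This is finite, and equals the time that the solution of $z'=b(z)$, $z(0)=y$, spends in $Z$ when $b(y)>0$. If there is a common zero in $[y,\infty)$, set $\T(y)=\infty$.

\begin{theorem}\label{th:main}
For every bounded $u_0$,
\[
 \T(\sup u_0)\le\tau_0\le\tau\le\T(\inf u_0)\qquad\text{a.s.}
\]
In particular, if $u_0$ is a constant $\rho$, then $\tau_0=\tau=\T(\rho)$ a.s. In that case, whenever $0<t<\T(\rho)<\infty$,
\begin{equation}\label{max}
 \sup_{x\in\R^d}u(t,x)=\inf\{y\ge\rho:\T(y)\le\T(\rho)-t\}\qquad\text{a.s.}
\end{equation}
\end{theorem}

Thus the spatial maximum follows the ODE on $Z$ and jumps over the rest of the line. Neither the dimension nor the covariance of the noise plays a role. We obtain at once the optimal replacement for \eqref{FKN}.

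\begin{corollary}\label{cor:main}
Suppose $b>0$. Then the minimal solution blows up everywhere and instantaneously for every bounded $u_0$ if and only if $Z$ has Lebesgue measure zero.
\end{corollary}

The corollary applies, for instance, to $\sigma(z)=z$, $\sin z$ and $\e^{-z^2}$. On the other hand, if $\sigma(z)=(1-z^2)_+$, $b(z)=1+z_+^2$ and $u_0\equiv0$, then $\tau=\pi/4$ a.s., whereas the ODE blows up at time $\pi/2$.

We turn to nonconstant data. For a bounded continuous $f$ we define a number $\cS(f)$ as follows. Suppose first that $\sup f\in(\alpha,\beta]$, where $-\infty\le\alpha<\beta\le\infty$ are the endpoints of a connected component of $Z$. Let $U$ be the minimal solution of the \emph{deterministic} problem $\partial_tU=\frac12\Delta U+b(U)$, $U(0)=f\vee\alpha$, and put
\begin{equation}\label{S}
 \cS(f)=\begin{cases}\inf\{t\ge0:\sup_xU(t,x)>\beta\}+\T(\beta)&\text{if }\beta<\infty,\\
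 \text{the everywhere-blowup time of }U&\text{if }\beta=\infty.\end{cases}
\end{equation}
In all other cases put $\cS(f)=\T(\sup f)$.

Call $f$ \emph{recurrent} if $f(x_j+\cdot)\to f$ locally uniformly for some sequence with $|x_j|\to\infty$. Periodic and almost periodic functions are recurrent, and so is almost every sample function of a continuous stationary random field.

\begin{theorem}\label{th:rec}
Let $u_0$ be bounded and continuous. Then $\cS(u_0)$ is the essential infimum of $\tau$. If $u_0$ is recurrent, then $\tau=\cS(u_0)$ a.s. Except possibly in the case $\beta=\infty$ of \eqref{S}, we also have $\tau_0\ge\cS(u_0)$ a.s.
\end{theorem}

\begin{theorem}\label{th:gen}
Suppose that $\sigma$ vanishes on no interval and that $u_0$ is bounded and uniformly continuous. Let $\rho=\limsup_{|x|\to\infty}u_0(x)$, and suppose $\T(\rho)<\infty$. Then each of $\tau_0$ and $\tau$ has essential infimum $\T(\sup u_0)$ and essential supremum $\T(\rho)$. Moreover, if $Z\cap[\rho,\infty)$ is Lebesgue-null then $\tau=0$ a.s., and otherwise $\tau_0>0$ a.s.
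\end{theorem}

For example, let $\sigma(z)=z$ and allow $b(0)=0$. Then every drift that satisfies our assumptions produces instantaneous everywhere-blowup from every bounded, uniformly continuous $u_0\ge0$ that does not tend to zero at infinity.

\begin{remark}
The hypothesis on $\sigma$ in Theorem \ref{th:gen} cannot be dropped. Let $b>0$, $\sigma(z)=z_+$ and $u_0(x)=-|\sin x_1|$, so that $\T(\rho)=\T(0)=0$. For small $t>0$ the function $U$ in \eqref{S} is at most $-c\sqrt t+tb(0)<0$, and so $\tau>0$ by Theorem \ref{th:rec}.

Three matters are not settled here. We do not find the essential supremum of $\tau$ for nonrecurrent data when $Z$ contains an interval. We do not treat data that tend to a common zero of $b$ and $\sigma$, where the rate of decay is relevant; compare \cite{CKK}. And we do not decide whether $\tau_0=\tau$ when these times are random.
\end{remark}

Let us explain the proofs. With positive probability, the noise imitates any localized drift of the form $\sigma(u)h$; this is the idea behind support theorems such as \cite{BMS}. On an interval of levels where $\sigma\ne0$, we choose this drift to be a very strong reaction term of ignition type, as in \cite{AW}. It carries the solution to the top of that interval, on a large ball and in a short time. On $Z$ the solution is moved by $b$ alone, and that is what takes time. Once a high level is reached, \eqref{Osgood} produces blowup through successive doublings, a scheme that is also used in \cite{JO}. As in \cite{FN,FKN}, spatial ergodicity guarantees that the favorable event occurs somewhere, but we need this property only for the noise. The matching bound comes from a supersolution that takes all of its values in $Z$.

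The paper is organized as follows. In \S2 we collect facts about equations with Lipschitz coefficients. In \S3 we prove the ignition estimate, and in \S4 we deduce blowup from high levels. The supersolution is constructed in \S5. In \S6 we compute the earliest possible blowup time for constant data, and \S7 contains the proofs of the theorems.

We write $\|X\|_k=(\E|X|^k)^{1/k}$, $B_R=\{x\in\R^d:|x|\le R\}$, $\omega_q(x)=(1+|x|)^q$, and $p_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/2t}$. The filtration is that of the noise, with the usual augmentation. An integer $k\ge16(d+1)/a$ is fixed once and for all.

\section{Equations with Lipschitz coefficients}

\subsection{Stochastic convolutions}

For a predictable random field $Y$, let
\[
 \D Y(t,x)=\int_{(0,t)\times\R^d}p_{t-s}(x-y)Y(s,y)\,\d s\,\d y,\qquad
 \I Y(t,x)=\int_{(0,t)\times\R^d}p_{t-s}(x-y)Y(s,y)\,W(\d s\,\d y).
\]
A \emph{weight} is a positive function $\omega$ such that $\omega(y)\le\e^{c|x-y|}\omega(x)$ for some $c$ and all $x,y$. Given a weight, put $\N_t(Y)=\sup_x\|Y(t,x)\|_k/\omega(x)$. We work on a bounded time interval $[0,T]$, and constants depend on $\omega$ only through $c$.

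We have $p_t(x-y)\omega(y)\le Cp_{2t}(x-y)\omega(x)$, and Assumption \ref{A:noise} gives $\int(p_t*p_t)\,\d\Gamma\le Ct^{a-1}$. So the Burkholder--Davis--Gundy and Minkowski inequalities yield
\begin{equation}\label{mom}
 \N_t(\D Y)^2+\N_t(\I Y)^2\le C\int_0^t(t-s)^{a-1}\N_s(Y)^2\,\d s.
\end{equation}
The same computation, with the usual bounds on increments of the heat kernel (see \cite{CH,SS}), shows that $X=\D Y$ and $X=\I Y$ satisfy
\begin{equation}\label{inc}
 \|X(t,x)-X(t',x')\|_k\le C\omega(x)\big(|t-t'|+|x-x'|\big)^{a/4}\sup_{s\le T}\N_s(Y)\qquad\text{for }|x-x'|\le\sqrt d.
\end{equation}
Let $Q$ be the product of $[0,T]$ and a unit cube. If a continuous field $X$ satisfies $\|X(P)\|_k\le A$ and $\|X(P)-X(P')\|_k\le H|P-P'|^{a/4}$ on $Q$, then its increments are also at most $\sqrt{2AH}\,|P-P'|^{a/8}$ in norm. Kolmogorov's theorem therefore gives
\begin{equation}\label{kol}
 \Big\|\sup_Q|X|\Big\|_k\le C\big(A+\sqrt{AH}\big).
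\end{equation}
Take $\omega=\omega_q$, and suppose that $Y$ vanishes outside a time interval of length $\ell\le T$. Combining \eqref{mom}--\eqref{kol} and summing $k$th powers over unit cubes, we get
\begin{equation}\label{sup}
 \bigg\|\sup_{[0,T]\times\R^d}\frac{|\D Y|+|\I Y|}{\omega_{q+1}}\bigg\|_k\le C\ell^{a/4}\sup_{s\le T}\N_s(Y).
\end{equation}
Finally, suppose that $X=J+\D Y+\I Y'$, where $|Y|+|Y'|\le C_0|X|$ and $\N_t(X)$ is bounded. Then \eqref{mom} and Gronwall's lemma imply
\begin{equation}\label{gron}
 \N_t(X)^2\le C\N_t(J)^2+C\int_0^t(t-s)^{a-1}\N_s(J)^2\,\d s.
\end{equation}

\subsection{Comparison and minimal solutions}\label{S:min}

Consider a predictable drift $F(t,x,z)$ and a nonrandom noise coefficient $G(z)$. Suppose that their Lipschitz constants in $z$, and their absolute values at $z=0$, are at most a constant $C_0$. Let $f$ be Borel with $|f|\le M\omega_q$. By \eqref{mom} and Picard iteration, the equation
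\begin{equation}\label{mild}
 v=p_t*f+\D F(v)+\I G(v)
\end{equation}
has a unique solution for which $\N_t(v)$ is locally bounded, with $\omega=\omega_q$. Uniqueness also holds up to a stopping time. The solution is locally H\"older continuous for $t>0$, and continuous up to $t=0$ if $f$ is continuous. It is Markov when $F$ is nonrandom. By \eqref{sup} and \eqref{gron},
\begin{equation}\label{growth}
 \Big\|\sup_{[0,T]\times\R^d}|v|/\omega_{q+1}\Big\|_k\le C(1+M).
\end{equation}
Unless we say otherwise, $G=\sigma$.

Let $\cP$ be the set of continuous functions that satisfy $|f|\le M\omega_q$ for some $M$ and $q$. We say that $f_j\to f$ \emph{in} $\cP$ if the convergence is locally uniform and one pair $(M,q)$ serves for all $j$. Then $\sup|f_j-f|/\omega_{q+1}\to0$. So, by \eqref{gron} and \eqref{sup}, the corresponding solutions of \eqref{mild} converge locally uniformly in probability.

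\begin{lemma}\label{lem:comp}
If $F_1\le F_2$ and $f_1\le f_2$, then the corresponding solutions of \eqref{mild}, with the same $G$, satisfy $v_1\le v_2$ a.s.
\end{lemma}

\begin{proof}
For $F_1=F_2=0$ this is the weak comparison principle of Chen and Huang \cite{CH}, which holds under Assumption \ref{A:noise} for Lipschitz $G$ and initial functions of polynomial growth. For white noise it goes back to \cite{Mueller,Shiga}.

We add the drift by splitting. Put $t_j=j\varepsilon$. Let $v^\varepsilon$ solve the equation without drift between these times, and at time $t_j$ replace its value $z$ at $x$ by $z+\int_{t_{j-1}}^{t_j}F(s,x,z)\,\d s$. When $C_0\varepsilon\le1$, this map is nondecreasing in $z$ and in $F$. Hence $v_1^\varepsilon\le v_2^\varepsilon$. Also,
\[
 v^\varepsilon(t)=p_t*f+\sum_{0<t_j\le t}p_{t-t_j}*\int_{t_{j-1}}^{t_j}F\big(s,\cdot,v^\varepsilon(t_j-,\cdot)\big)\,\d s+\I G(v^\varepsilon)(t).
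\]
If $v^\varepsilon(t_j-)$ is replaced by $v(t_j)$, the sum converges to $\D F(v)$ in $\N_t$, uniformly for $t\le T$. This follows from \eqref{inc} and the continuity of $p_t$ in $t>0$. Therefore $E(t)=\sup_{s\le t}\N_s(v^\varepsilon-v)^2$ satisfies
\[
 E(t)\le o(1)+C\varepsilon E(t)+C\int_0^t(t-s)^{a-1}E(s)\,\d s,
\]
and $E(T)\to0$ as $\varepsilon\to0$.
\end{proof}

Define $b_n(z)=n\wedge\inf_y\{b(y)+n|z-y|\}$. These functions are bounded, Lipschitz, nonnegative and nondecreasing. They increase with $n$, and $b_n(z)=b(z)$ for each $z$ once $n$ is large. Every bounded Lipschitz function below $b$ lies below some $b_n$. Let $u_n$ solve \eqref{mild} with drift $b_n$ and initial function $u_0$. The minimal solution is
\[
 u=\lim_{n\to\infty}u_n=\sup_nu_n.
\]
We use this definition for $u_0\in\cP$ as well. By Lemma \ref{lem:comp}, $u$ is nondecreasing in $u_0$.

\begin{lemma}\label{lem:trunc}
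Let $y<N$, and let $v$ solve \eqref{mild} with drift $\bar b(z)=b((z\vee y)\wedge N)$ and an initial function $f\ge u_0$. Then $u\le v$ before the stopping time $\inf\{t:\sup_xv(t,x)>N\}$.
\end{lemma}

\begin{proof}
The solution with drift $b_n(z\wedge N)$ and initial function $u_0$ is at most $v$. Before the stopping time it is thus at most $N$, and so it coincides with $u_n$ by uniqueness.
\end{proof}

\subsection{A change of drift}

\begin{lemma}\label{lem:gir}
Let $F(z)$, $g(z)$ and $\chi(x)$ be nonrandom Lipschitz functions. Suppose that $\chi$ has compact support and that $g$ has compact support in $\R\setminus Z$. Let $K\in\R$ and $f\in\cP$ with $|f|\le M\omega_q$, and let $v$ be the solution with drift $F(z)+K\chi(x)g(z)$. Then there are uniformly bounded predictable fields $h_m$ such that the solutions $v_m$ with drift $F(z)+\sigma(z)h_m(t,x)$ have these properties:
\begin{enumerate}
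\item[(i)] $\sup_{[0,T]\times\R^d}|v_m-v|/\omega_{q+1}\to0$ in probability;
\item[(ii)] on $[0,T]$, the law of $v_m$ is equivalent to that of the solution with drift $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$ we have $\Gamma*\varphi\in C_0(\R^d)$, because $\hat\Gamma\hat\varphi$ is integrable. These functions are dense in $C_0(\R^d)$. Indeed, a finite signed measure $\mu$ that annihilates all of them has $\hat\Gamma\hat\mu=0$ a.e., and hence is zero. Let $e_1,e_2,\ldots$ be a dense sequence of such functions.

Put $h=K\chi g(v)/\sigma(v)$, with $h=0$ where $g(v)=0$. This is a bounded, continuous, adapted process with values in $C_0(\R^d)$. Let $h_m(t)=e_i$ for the least $i\le I_m$ such that $\|e_i-h(t)\|_\infty<1/m$, and let $h_m(t)=0$ if there is no such $i$. Since $h([0,T])$ is a.s.\ compact, we can choose the nonrandom integers $I_m$ so that $\sup_{t\le T}\|h_m(t)-h(t)\|_\infty\to0$ in probability, and hence in every $L^p$. Now
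\[
 v_m-v=\D[\sigma(v)(h_m-h)]+\D\big[F(v_m)-F(v)+(\sigma(v_m)-\sigma(v))h_m\big]+\I[\sigma(v_m)-\sigma(v)],
\]
so (i) follows from the Cauchy--Schwarz inequality, \eqref{gron} and \eqref{sup}.

Next, $h_m(t)=\Gamma*\varphi_t$ for a predictable process $\varphi$ with finitely many values. By Girsanov's theorem there is a measure equivalent to $\P$ under which $\dot W+h_m$ has the law of $\dot W$ on $[0,T]$. As $v_m$ solves the equation with drift $F$ driven by this noise, (ii) follows.
\end{proof}

\section{Spatial spreading via a differential inequality}

Fix $\alpha<\beta$ and a Lipschitz function $g$ that is positive on $(\alpha,\beta)$ and zero elsewhere. Fix $R\ge1$ and a compactly supported Lipschitz function $\chi:\R^d\to[0,1]$ that equals $1$ on $B_{R+1}$. Let $v_K$ solve \eqref{mild} with drift $F(z)+K\chi(x)g(z)$, noise coefficient $G$ and initial function $f\in\cP$. Here $F$ and $G$ are nonrandom and obey the bounds of \S\ref{S:min} with a fixed $C_0$. The goal of this section is the following.

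\begin{proposition}\label{pr:ign}
If $f(0)>\alpha$, then for all $0<\delta<T$ and $y<\beta$,
\[
 \lim_{K\to\infty}\P\{v_K\ge y\text{ on }[\delta,T]\times B_R\}=1,
\]
uniformly in $F$ and $G$.
\end{proposition}

We prepare the proof with two lemmas. Write $Q=[0,T]\times B_{R+1}$ and
\[
 v_K=X+D,\qquad X=p_t*f+\D F(v_K)+\I G(v_K),\qquad D=\D[K\chi g(v_K)]\ge0.
\]
The source $K\chi g(v_K)$ is bounded, compactly supported in $x$, and locally H\"older continuous for $t>0$. Hence $D$ vanishes at $t=0$ and at spatial infinity, and $\heat D=K\chi g(v_K)$ classically for $t>0$.

\begin{lemma}\label{lem:tight}
The laws of $X$ in $C(Q)$ form a tight family as $K>0$, $F$ and $G$ vary.
\end{lemma}

\begin{proof}
Suppose that $D(s,x)-\varepsilon s$ has a positive maximum on $[0,t]\times\R^d$. At a maximum point the source is at least $\varepsilon$. So there $x\in\operatorname{supp}\chi$ and $D=v_K-X\le\beta-X$. Letting $\varepsilon\to0$, we obtain
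\[
 0\le D\le|\beta|+\sup_{[0,t]\times\operatorname{supp}\chi}|X|\qquad\text{on }[0,t]\times\R^d.
\]
Let $|f|\le M\omega_q$, use the weight $\omega_q$, and put $n(t)=\sup_{s\le t}\N_s(v_K)<\infty$. Split the integrands in $X$ at time $t$. Then \eqref{mom}, \eqref{sup} and the preceding bound give
\[
 n(t+\ell)\le C(1+n(t))+C\ell^{a/4}(1+n(t+\ell))\qquad\text{for }t+\ell\le T,
\]
where $C$ does not depend on $K,F,G$. Take $\ell$ small and iterate to see that $n(T)$ is bounded uniformly. Tightness now follows from \eqref{inc}.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\alpha_1<\alpha_2\le\beta_1$, $y_1<\beta_1$, $r\in(0,1)$ and $C_1>|\alpha_2|$. There is a smooth function $\psi\le\beta_1$ on $Q$ such that:
\begin{enumerate}
\item[(i)] $\psi(0,\cdot)\le\alpha_2$, and $\psi<1-C_1$ both where $|x|=R+1$ and where $t=0$, $|x|\ge r$;
\item[(ii)] $\heat\psi\le-C_1$ wherever $\psi<\alpha_1$;
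\item[(iii)] $\psi\ge y_1$ on $[\delta,T]\times B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\lambda:[0,T]\to[0,1]$ with $\lambda(0)=0$ and $\lambda=1$ on $[\delta,T]$. For $\gamma>0$, put
\begin{gather*}
 \phi(t,x)=\Big[(1-\lambda(t))\tfrac r2+\lambda(t)(R+\tfrac12)\Big]^2-|x|^2,\qquad A(t)=\alpha_2+C_1(1+t)>0,\\
 \psi_0(t,x)=-C_1(1+t)+A(t)\e^{\gamma\phi(t,x)}.
\end{gather*}
Where $\psi_0<\alpha_2$ we have $\phi<0$, and so $|x|\ge r/2$. At such points, for $\gamma$ large,
\[
 \heat\psi_0=-C_1+\e^{\gamma\phi}\big[C_1+A(t)\big(\gamma\,\partial_t\phi+\gamma d-2\gamma^2|x|^2\big)\big]\le-C_1.
\]
Choose smooth nondecreasing functions $\vartheta_0,\vartheta_1$ with $\vartheta_i(s)\le s$, with equality for $s\le\alpha_1$, such that $\sup\vartheta_0\le\alpha_2$ and $y_1<\sup\vartheta_1\le\beta_1$. Set
\[
 \psi=(1-\lambda)\vartheta_0(\psi_0)+\lambda\vartheta_1(\psi_0)\le\psi_0.
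\]
If $\psi<\alpha_1$ at a point, then $\psi_0<\alpha_1$ there and $\psi=\psi_0$ nearby. This proves (ii). Finally, $\phi$ is negative on the two compact sets named in (i), and positive on $[\delta,T]\times B_R$. So (i) and (iii) hold when $\gamma$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ign}]
Choose $\eta>0$ and $r\in(0,1)$ so small that $f>\alpha+4\eta$ on $B_r$, $\alpha+5\eta<\beta$ and $y+3\eta<\beta$. Given $\varepsilon>0$, Lemma \ref{lem:tight} provides finitely many smooth functions $\tilde X$, not depending on $K,F,G$, such that with probability at least $1-\varepsilon$ one of them satisfies $|X-\tilde X|\le\eta$ on $Q$. It suffices to show that, for each $\tilde X$, this inequality implies $v_K\ge y$ on $[\delta,T]\times B_R$ once $K$ exceeds a nonrandom threshold.

Put $\alpha_1=\alpha+2\eta$, $\alpha_2=\alpha+3\eta$, $\beta_1=\beta-2\eta$ and $y_1=y+\eta$. Take $C_1>|\alpha_2|$ with $|\tilde X|\le C_1-1$ and $|\heat\tilde X|<C_1$ on $Q$, and take $\psi$ from Lemma \ref{lem:sub}. The function $V=\tilde X+D$ satisfies $|V-v_K|\le\eta$ and $V\ge1-C_1$ on $Q$, as well as $V(0,\cdot)>\alpha_2$ on $B_r$. Thus $V>\psi$ on the parabolic boundary of $Q$. Moreover,
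\begin{equation}\label{diffineq}
 \heat V>-C_1+Kg(v_K)\qquad\text{on $Q$, for }t>0.
\end{equation}
Suppose that $V-\psi$ vanishes somewhere in $Q$. At a zero with the smallest time coordinate, $\heat V\le\heat\psi$. If $\psi<\alpha_1$ at that point, this contradicts \eqref{diffineq} and Lemma \ref{lem:sub}(ii). Otherwise $V=\psi\in[\alpha_1,\beta_1]$ there, and so $v_K\in[\alpha+\eta,\beta-\eta]$, where $g$ has a positive minimum. This contradicts \eqref{diffineq} when $K$ is large. Hence $V>\psi$ on $Q$, and $v_K\ge\psi-\eta\ge y$ on $[\delta,T]\times B_R$.
\end{proof}

\section{Blowup from a high level}

The next result is where the Osgood condition produces blowup.

\begin{proposition}\label{pr:high}
For all $\delta\in(0,1)$ and $q\ge0$ there is $L_0$ with the following property. If $L\ge L_0$ and $u_0\in\cP$ satisfy $u_0\ge L$ on $B_1$ and $u_0\ge-\sqrt L\,\omega_q$ on $\R^d$, then $\P\{\tau\le\delta\}\ge3/4$.
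\end{proposition}

For large $L$ and $j\ge0$, define
\[
 L_j=2^jL,\qquad s_j=\frac{5L_j}{b(L_j/8)},\qquad
 \cK_j=\big\{f\in\cP:f\ge L_j\text{ on }B_1,\ f\ge-L^{2/3}\omega_{q+1}\text{ on }\R^d\big\}.
\]
Since $b$ is nondecreasing,
\begin{equation}\label{sum}
 \sum_{j\ge0}s_j\le80\int_{L/16}^\infty\frac{\d y}{b(y)}\longrightarrow0\qquad\text{as }L\to\infty.
\end{equation}
Fix a Lipschitz function $g_0:\R\to[0,1]$ that vanishes on $(-\infty,\frac18]$ and equals $1$ on $[\frac14,\infty)$. The field $u_n/L_j$ solves \eqref{mild} with noise coefficient $G_j(z)=\sigma(L_jz)/L_j$, and with a drift that is at least $5g_0/s_j$ when $n$ is large. The $G_j$ obey the bounds of \S\ref{S:min} with a single constant $C_0$.

\begin{lemma}\label{lem:double}
There is a constant $C$ such that, for all large $L$, all $j\ge0$, all $n\ge n(j,L)$ and all $u_0\in\cK_j$,
\[
 \P\{u_n(s_j,\cdot)\ge L_{j+1}\text{ on }B_1\}\ge1-Cs_j.
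\]
\end{lemma}

\begin{proof}
By comparison, $u_n/L_j\ge v$, where
\[
 v=p_t*f+\frac5{s_j}\D g_0(v)+\I G_j(v),\qquad f=(u_0/L_j)\wedge1.
\]
We have $f=1$ on $B_1$ and $-L^{-1/3}\omega_{q+1}\le f\le1$. If $L$ is large, then all the $s_j$ are small, and so for $t\le s_j$,
\[
 p_t*\mathbf 1_{B_1}\ge\tfrac25\quad\text{and}\quad p_t*f\ge\tfrac13\qquad\text{on }B_1.
\]
The drift term lies in $[0,5]$ for $t\le s_j$. Hence \eqref{gron}, with weight $\omega_{q+1}$, gives $\N_t(v)\le C$ for $t\le s_j$. By \eqref{sup} and Chebyshev's inequality, $|\I G_j(v)|\le1/12$ on $[0,s_j]\times B_1$ outside an event of probability at most $Cs_j^{ka/4}\le Cs_j$. When that bound holds, $v\ge1/4$ and $g_0(v)=1$ on $[0,s_j]\times B_1$. Consequently $v(s_j,\cdot)\ge\frac14+5\cdot\frac25>2$ on $B_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:high}]
Every $u_n$ dominates the solution $w$ with zero drift and initial function $-\sqrt L\,\omega_q$. By \eqref{growth}, $w\ge-L^{2/3}\omega_{q+1}$ on $[0,1]\times\R^d$ outside an event of probability $O(L^{-1/6})$. Let $t_J=s_0+\cdots+s_{J-1}$. By \eqref{sum}, Lemma \ref{lem:double} and the Markov property, we can choose $L_0$ so that for $L\ge L_0$ and every $J$, we have $t_J\le\delta/2$ and
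\[
 \P\{u_n(t_J,\cdot)\in\cK_J\}\ge1-CL^{-1/6}-C\sum_js_j\ge\tfrac34\qquad\text{for all large }n.
\]
Choose a continuous $\chi_0:\R^d\to[0,1]$, supported in $B_1$, with $\chi_0(0)=1$. Every element of $\cK_J$ is at least $L_Jf$, where $f=\chi_0-(1-\chi_0)\omega_{q+1}$. Restart at time $t_J$ and divide by $L_J$. We apply Proposition \ref{pr:ign} with this $f$ and with
\[
 F=0,\qquad G=G_J,\qquad(\alpha,\beta)=(\tfrac14,1),\qquad g\le g_0,\qquad K=5/s_J.
\]
Since $K\to\infty$ as $J\to\infty$, comparison shows that for all $T,R\ge1$,
\[
 \liminf_{J\to\infty}\P\{u\ge L_J/2\text{ on }[\delta,T]\times B_R\}\ge\tfrac34.
\]
These events decrease in $J$, $T$ and $R$, and $\tau\le\delta$ on their intersection.
\end{proof}

\section{An upper bound via the zeros of $\sigma$}

Fix $y$ with $0<\T(y)<\infty$, and define
\[
 \zeta(t)=\sup\{z\ge y:\T(y)-\T(z)\le t\}\qquad\text{for }0\le t<\T(y).
\]
This function is finite, nondecreasing and right-continuous. Every right neighborhood of $\zeta(t)$ meets the closed set $Z$, so $\sigma(\zeta(t))=0$. Also, $\zeta$ carries Lebesgue measure to the measure $\mathbf 1_Z(z)\,\d z/b(z)$ on $[y,\infty)$. Therefore
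\begin{equation}\label{super}
 \zeta(t)-\zeta(s)\ge\int_{\zeta(s)}^{\zeta(t)}\mathbf 1_Z(z)\,\d z=\int_s^tb(\zeta(r))\,\d r\qquad\text{for }s\le t.
\end{equation}

\begin{proposition}\label{pr:bar}
Let $T<\T(y)$. Let $F(z)$ be a nonrandom Lipschitz function with $F\le b$ on $[y,\infty)$, and let $h$ be predictable with $|h|\le C_0$. Suppose that $f$ is bounded and $f(x)\le y+M\e^{-|x|}$, where $M\ge0$. Then the solution $v$ with drift $F(z)+\sigma(z)h(t,x)$ satisfies
\[
 \big\|(v(t,x)-\zeta(t))_+\big\|_k\le CM\e^{-|x|}\qquad\text{for }t\le T,\ x\in\R^d,
\]
where $C$ depends on $h$ only through $C_0$.
\end{proposition}

\begin{proof}
By \eqref{super}, $A(t)=\zeta(t)-\zeta(0)-\int_0^tF(\zeta(s))\,\d s$ is nondecreasing. The functions $A_\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}A(s)\,\d s$ are nondecreasing and Lipschitz, and converge boundedly to $A$ at every point of $[0,T]$. Let $v^\varepsilon$ be the solution with drift $F(z)+\sigma(z)h+A_\varepsilon'(t)$ and initial function $(f\vee\zeta(0))+A_\varepsilon(0)$. By comparison, $v\le v^\varepsilon$. Since $\sigma(\zeta)=0$,
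\begin{align*}
 v^\varepsilon-\zeta={}&p_t*(f-\zeta(0))_++A_\varepsilon(t)-A(t)\\
 &+\D\big[F(v^\varepsilon)-F(\zeta)+(\sigma(v^\varepsilon)-\sigma(\zeta))h\big]+\I\big[\sigma(v^\varepsilon)-\sigma(\zeta)\big].
\end{align*}
Apply \eqref{gron} with the weight $\e^{-|x|}+\eta$, for which $c=1$. This gives
\[
 \limsup_{\varepsilon\to0}\|v^\varepsilon(t,x)-\zeta(t)\|_k\le CM(\e^{-|x|}+\eta).
\]
Let $\eta\to0$ to finish.
\end{proof}

\begin{corollary}\label{cor:bar}
If $u_0\le y$, then $\tau_0\ge\T(y)$ a.s. If moreover $0<\T(y)<\infty$, then a.s.\ $u(t,x)\le\zeta(t)$ for all $t<\T(y)$ and all $x$.
\end{corollary}

\begin{proof}
For the second claim, apply Proposition \ref{pr:bar} with $F=b_n$, $h=0$ and $M=0$, and use the continuity of $u_n$ and the right-continuity of $\zeta$. This also proves the first claim when $\T(y)<\infty$. If $\T(y)=\infty$, then $b$ and $\sigma$ have a common zero $z_0\ge y$. The constant $z_0$ solves the equation with drift $b_n$, and so $u\le z_0$.
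\end{proof}

\section{The earliest blowup time}

For $f\in\cP$, let $\ft(f)\in[0,\infty]$ be the essential infimum of $\tau$ when $u_0=f$. We identify a number with the corresponding constant function. The functional $\ft$ is nonincreasing and translation invariant. This section is devoted to the following bound.

\begin{proposition}\label{pr:const}
$\ft(y)\le\T(y)$ for every $y\in\R$.
\end{proposition}

For $m\ge n$, the field $u_m(s+\cdot)$ dominates the solution with drift $b_m$ that is restarted from $u_n(s)$. So the Markov property shows that, when $u_0=f$,
\begin{equation}\label{markov}
 \P\{\ft(u_n(s))\le r\}>0\quad\text{for some }n\qquad\Longrightarrow\qquad\ft(f)\le s+r.
\end{equation}

\begin{lemma}\label{lem:usc}
If $f_j\to f$ in $\cP$, then $\limsup_j\ft(f_j)\le\ft(f)$. In particular, $y\mapsto\ft(y)$ is left-continuous on $\R$.
\end{lemma}

\begin{proof}
Let $|f_j|\le M\omega_q$, $t>\ft(f)$ and $\delta\in(0,1)$. We indicate initial functions by superscripts. We have $p=\P\{u^f(t,\cdot)\equiv\infty\}>0$. Choose $L$ so large that Proposition \ref{pr:high} applies to $(\delta,q+1)$, and
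\[
 \P\big\{u_n^{f_j}(t,\cdot)\ge-\sqrt L\,\omega_{q+1}\big\}\ge1-p/4\qquad\text{for all }j,n.
\]
The latter is possible by \eqref{growth} and comparison with the equation without drift. Since the continuous functions $u_n^f(t,\cdot)$ increase to $u^f(t,\cdot)$ and $B_1$ is compact, there is $n$ with $\P\{\min_{B_1}u_n^f(t,\cdot)>L+1\}>3p/4$. By continuity in the initial function, $\P\{\min_{B_1}u_n^{f_j}(t,\cdot)\ge L\}>p/2$ for large $j$. For such $j$, Proposition \ref{pr:high} shows that $\ft(u_n^{f_j}(t))\le\delta$ with positive probability. Hence $\ft(f_j)\le t+\delta$ by \eqref{markov}.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $\sigma$ has no zero in $(\alpha,\beta)$, and that $f\in\cP$ satisfies $\sup f>\alpha$. Then $\ft(f)=\ft(f\vee y)$ for every $y<\beta$. In particular:
\begin{enumerate}
\item[(i)] $y\mapsto\ft(y)$ is constant on $(\alpha,\beta]\cap\R$;
\item[(ii)] $\ft(f)=\ft(f\vee y)\le\ft(y)$ whenever $f\in\cP$, $\sigma(y)\neq0$ and $y\le\sup f$.
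\end{enumerate}
\end{lemma}

\begin{proof}
We need only show that $\ft(f)\le\ft(f\vee y)$. After shrinking the interval and translating $f$, we may assume that $[\alpha,\beta]$ is a compact subset of $\R\setminus Z$ and that $f(0)>\alpha$. Let $u_0=f$, and let $q$ be such that $f/\omega_q$ is bounded. By \eqref{growth} there is $M$ such that $u_1\ge-M\omega_{q+1}$ on $[0,1]\times\R^d$ with probability at least $7/8$. Given $R\ge2$, choose $\delta\in(0,1/R)$ such that $u_1(\delta,\cdot)\ge f-1/R$ on $B_R$ with probability at least $7/8$.

Let $v_K$ be as in \S3, with $F=b_1$ and $G=\sigma$. Then $v_K\ge u_1$. So, by Proposition \ref{pr:ign}, for large $K$ the following holds with probability at least $1/2$:
\[
 v_K(\delta,\cdot)\ge(f\vee y)-1/R\ \text{ on }B_R,\qquad v_K(\delta,\cdot)\ge-M\omega_{q+1}\ \text{ on }\R^d.
\]
Let $\chi_R:\R^d\to[0,1]$ be continuous, equal to $1$ on $B_{R-1}$ and to $0$ off $B_R$. On the preceding event, $v_K(\delta,\cdot)\ge f_R+R^{-1}\omega_{q+1}$, where
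\[
 f_R=\chi_R\,(f\vee y)-(1-\chi_R)M\omega_{q+1}-2R^{-1}\omega_{q+1}.
\]
Lemma \ref{lem:gir} now shows that $\P\{u_1(\delta,\cdot)\ge f_R\}>0$. Hence $\ft(f)\le R^{-1}+\ft(f_R)$ by \eqref{markov}. As $R\to\infty$ we have $f_R\to f\vee y$ in $\cP$, and Lemma \ref{lem:usc} completes the proof. In (i), the endpoint $\beta$ is included by left-continuity.
\end{proof}

\begin{lemma}\label{lem:drift}
If $\sigma(z)=0$, $b(z)>0$ and $y\ge z$, then $\ft(z)\le(y-z)/b(z)+\ft(y)$.
\end{lemma}

\begin{proof}
Choose $n$ with $b_n(z)=b(z)$. Suppose first that $\sigma(y)\ne0$, and put $s=(y-z)/b(z)$. Let $u_0\equiv z$. The constant $z$ solves the equation without drift, so $u_n\ge z$ and $b_n(u_n)\ge b(z)$. Taking expectations in \eqref{mild} gives $\E u_n(s,0)\ge y$. Thus $u_n(s,0)\ge y$ with positive probability. On that event $\ft(u_n(s))\le\ft(y)$ by Lemma \ref{lem:lift}(ii), and the claim follows from \eqref{markov}.

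Now suppose that $\sigma(y)=0$, and let $y'$ be the least point of $[z,y]$ with $[y',y]\subset Z$. Either $y'=z$, or $y'$ is an increasing limit of points of $(z,y')\setminus Z$. By the first case and left-continuity,
\[
 \ft(z)\le(y'-z)/b(z)+\ft(y').
\]
Until it reaches $y$, the function $y'+b(z)t$ solves \eqref{mild} with drift $b_n\wedge b(z)$, because $\sigma$ vanishes along it. Comparison and \eqref{markov} give $\ft(y')\le(y-y')/b(z)+\ft(y)$. Combine the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:const}]
We may assume that $\T(y)<\infty$. Take a partition $y=y_0<\cdots<y_m=N$. If $[y_i,y_{i+1}]$ does not meet $Z$, then $\ft(y_i)=\ft(y_{i+1})$ by Lemma \ref{lem:lift}(i). Otherwise, let $z_i$ be the least zero of $\sigma$ in that interval. Lemmas \ref{lem:lift}(i) and \ref{lem:drift} then give
\[
 \ft(y_i)=\ft(z_i)\le\frac{y_{i+1}-y_i}{b(z_i)}+\ft(y_{i+1}).
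\]
Chain these relations and let the mesh tend to zero. The set $Z\cap[y,N]$ is compact, and $b$ is positive and continuous on it. So bounded convergence yields
\[
 \ft(y)\le\int_{Z\cap[y,N]}\frac{\d z}{b(z)}+\ft(N).
\]
Finally, $\ft(N)\to0$ as $N\to\infty$, by Proposition \ref{pr:high}.
\end{proof}

\section{A zero-one law, and proofs of the theorems}

\subsection{From positive probability to probability one}

\begin{lemma}\label{lem:01}
Let $u_0$ be bounded and continuous. Suppose that $|x_j|\to\infty$ and $u_0(x_j+\cdot)\to f$ locally uniformly. Then $\tau\le\ft(f)$ a.s.
\end{lemma}

\begin{proof}
The functions $f_J=\inf_{j\ge J}u_0(x_j+\cdot)$ are continuous and converge to $f$ in $\cP$. Let $t>\ft(f)$. By Lemma \ref{lem:usc} there is $J$ with $\ft(f_J)<t$. Let $E$ be the event that the minimal solution started from $f_J$ is identically infinite after time $t$. Let $E_j$ be the same event for the noise $\dot W(\cdot,x_j+\cdot)$. Then $\P(E)>0$, and by comparison $\tau\le t$ a.s.\ on $\bigcup_{j\ge J}E_j$.

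Since $\Gamma*\varphi\in C_0(\R^d)$ for all test functions $\varphi$, the Gaussian noise is mixing under spatial translations. Thus $\P(E_j\cap A)\to\P(E)\P(A)$ for every event $A$ determined by the noise. Taking for $A$ the complement of $\bigcup_{j\ge J}E_j$, we find that $\P(A)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The lower bound is Corollary \ref{cor:bar}. For constant data $\rho$, Lemma \ref{lem:01} and Proposition \ref{pr:const} give $\tau\le\T(\rho)$ a.s. The upper bound for general data follows by comparison with the constant $\inf u_0$.

It remains to prove \eqref{max}. Its right-hand side is $\zeta(t-)$, where $\zeta$ is the function of \S5 for $y=\rho$. Corollary \ref{cor:bar} and the continuity of each $u_n$ give $u(t,\cdot)\le\zeta(t-)$. Suppose that, for some $y'\in[\rho,\zeta(t-))$, the event $\{u(t,\cdot)\le y'\}$ has positive probability. Restart every $u_n$ at time $t$ and apply Corollary \ref{cor:bar}. On that event we get $\tau\ge t+\T(y')>\T(\rho)$, a contradiction.\qed

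\medskip
Corollary \ref{cor:main} follows because, when $b>0$, the function $\T$ vanishes identically if and only if $Z$ is Lebesgue-null.

\subsection{Proof of Theorem \ref{th:rec}}

Put $f=u_0$. We prove that $\ft(f)=\cS(f)$, together with the bound on $\tau_0$. The statement about recurrent data then follows from Lemma \ref{lem:01}.

Suppose first that we are not in the situation of \eqref{S}. Then there are $y_j\uparrow\sup f$ with $\sigma(y_j)\ne0$. By Lemma \ref{lem:lift}(ii), left-continuity and Proposition \ref{pr:const},
\[
 \ft(f)\le\lim_j\ft(y_j)=\ft(\sup f)\le\T(\sup f).
\]
Conversely, $\tau_0\ge\T(\sup f)$ a.s.\ by Corollary \ref{cor:bar}.

Now consider the situation of \eqref{S}. If $\alpha>-\infty$, there are $y_j\uparrow\alpha$ with $\sigma(y_j)\neq0$. Lemmas \ref{lem:lift}(ii) and \ref{lem:usc} give
\[
 \ft(f)=\lim_j\ft(f\vee y_j)\le\ft(f\vee\alpha)\le\ft(f).
\]
Since replacing $f$ by $f\vee\alpha$ can only decrease $\tau_0$, we may assume that $f\ge\alpha$. Let $U_n$ be the deterministic solution with drift $b_n$ and initial function $f$. Then $U_n\uparrow U$, and both $U_n$ and $u_n$ are at least $\alpha$. If $\beta=\infty$, then $\sigma(U_n)=0$, so that $u_n=U_n$ and we are done.

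Let $\beta<\infty$ and $S=\inf\{t\ge0:\sup_xU(t,x)>\beta\}$. Up to time $S$, the function $U_n$ takes values in $[\alpha,\beta]\subset Z$, and hence equals $u_n$. If $S=\infty$, then $\tau_0=\infty=\cS(f)$. Otherwise, restart at time $S$ and use Corollary \ref{cor:bar} to get $\tau_0\ge S+\T(\beta)$ a.s.

For the opposite bound, let $t>S$, and choose $n$ such that $U_n$ exceeds $\beta$ somewhere in $[0,t]\times\R^d$. If $u_n\le\beta$ a.s.\ on that set, then $\sigma(u_n)=0$ and $u_n=U_n$ there, which is impossible. So for some nonrandom $s\le t$, the event $\{\sup_xu_n(s,x)>\beta\}$ has positive probability. As $\beta$ is the right endpoint of a component of $Z$, on this event there is $y\notin Z$ with $\beta<y<\sup_xu_n(s,x)$. Then
\[
 \ft(u_n(s))\le\ft(y)\le\ft(\beta)\le\T(\beta).
\]
By \eqref{markov}, $\ft(f)\le t+\T(\beta)$. Let $t\downarrow S$.\qed

\subsection{Proof of Theorem \ref{th:gen}}

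Since $Z$ contains no interval, $\cS(f)=\T(\sup f)$ for all bounded continuous $f$. The claim about the essential infima is thus contained in Theorem \ref{th:rec}. By the Arzel\`a--Ascoli theorem there are points with $|x_j|\to\infty$ such that $u_0(x_j+\cdot)$ converges locally uniformly to a function $f$ with $f(0)=\rho$. Lemma \ref{lem:01} gives $\tau\le\ft(f)=\T(\sup f)\le\T(\rho)$ a.s.

Suppose now that $0<T<\T(\rho)$. It remains to show that $\tau_0>0$ a.s.\ and that $\P\{\tau_0\ge T\}>0$. Choose $y>\rho$ with $\sigma(y)\ne0$ and $\T(y)>T$. Choose a Lipschitz function $f\ge u_0$ that equals $y$ outside a ball. After a translation we may assume that $f(0)=y$. With $\zeta$ as in \S5, put
\[
 N=2+\max\{\zeta(T),\sup f\},\qquad\bar b(z)=b((z\vee y)\wedge N).
\]
For a bounded predictable field $h$, let $v^h$ be the solution with drift $\bar b(z)+\sigma(z)h$ and initial function $f$. Write $v=v^0$.

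By Proposition \ref{pr:bar}, the field $X=(v^h-\zeta(T))_+$ satisfies $\|X(t,x)\|_k\le C\e^{-|x|}$ for $t\le T$. Since $f$ is bounded and Lipschitz, \eqref{inc} shows that $\|X(P)-X(P')\|_k\le C|P-P'|^{a/4}$ on unit cubes. Apply \eqref{kol} and sum over the cubes to see that, for every $C_0$,
\begin{equation}\label{far}
 \lim_{R\to\infty}\ \inf_{|h|\le C_0}\P\big\{v^h\le N-1\text{ on }[0,T]\times(\R^d\setminus B_R)\big\}=1.
\end{equation}
Because $v$ is continuous and $f\le N-2$, it follows that
\begin{equation}\label{early}
 \lim_{\delta\downarrow0}\P\{v\le N-1\text{ on }[0,\delta]\times\R^d\}=1.
\end{equation}
By Lemma \ref{lem:trunc}, $\tau_0>0$ a.s.

Next, use \eqref{far} and \eqref{early} to choose $\delta<T$ and $R\ge1$ such that, with probability at least $3/4$, we have $v\le N-1$ at all points of $[0,T]\times\R^d$ outside $[\delta,T]\times B_R$. Choose $\varepsilon>0$ such that $\sigma$ has no zero in $[y-\varepsilon,y+\varepsilon]$. Let $g$ be Lipschitz, positive on $(y-\varepsilon,y+\varepsilon)$ and zero elsewhere, and let $\chi$ be as in \S3. Let $w$ be the solution with drift $\bar b(z)-K\chi(x)g(z)$ and initial function $f$. Then $w\le v$. Proposition \ref{pr:ign}, applied to $-w$, shows that for large $K$ we have $w\le y$ on $[\delta,T]\times B_R$ with probability at least $3/4$. Fix such a $K$. Then
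\[
 \P\{w\le N-1\text{ on }[0,T]\times\R^d\}\ge\tfrac12.
\]
Let $v^{h_m}$ be the approximations of $w$ given by Lemma \ref{lem:gir}. By \eqref{far} there is $R'$ such that, for each $m$, with probability at least $7/8$ we have $v^{h_m}\le N-1$ on $[0,T]\times(\R^d\setminus B_{R'})$. For large $m$, with probability at least $7/8$ we also have $|v^{h_m}-w|\le1$ on $[0,T]\times B_{R'}$. So $v^{h_m}\le N$ on $[0,T]\times\R^d$ with probability at least $1/4$. The laws of $v^{h_m}$ and $v$ are equivalent, and therefore $v\le N$ on $[0,T]\times\R^d$ with positive probability. On that event $\tau_0\ge T$, by Lemma \ref{lem:trunc}.\qed

\end{document}
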